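\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Deviation results at all load factors in hashing with linear probing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Insert $n$ items by linear probing into a table of $m$ cells. Klein, Lagnoux, and Petit obtained the moderate and large deviations of the total displacement when $n/m$ tends to a constant in $(0,1)$, and the upper deviations for full tables. We remove the assumption on the load: the logarithmic asymptotics of both tails are determined for arbitrary $n\le m$ and for every threshold at which the tail probability tends to zero. New rate functions appear at both ends. At small loads, a large block competes with a Poisson deviation. Near saturation, an explicit rate joins the upper tails of sparse and full tables, and the lower tail is governed by the Airy function.
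\end{abstract}

\section{Introduction}

In a linear probing table, each item receives a random address among $m$ cells placed on a circle, and walks forward from there until it meets a free cell. The cost of inserting $n$ items is measured by the number $d_{m,n}$ of steps they make, called the \emph{total displacement}. Its mean goes back to Knuth (see \cite{Knuth}). Flajolet, Poblete, and Viola \cite{FPV} found its limit law for full tables and for a fixed load $n/m$. Janson \cite{Janson} then treated all loads: the limit is Poisson if $n=O(\sqrt m)$, a Brownian functional if $m-n=O(\sqrt m)$, and Gaussian in between.

The deviations of $d_{m,n}$ were studied by Klein, Lagnoux, and Petit \cite{KLP}. Their main theorem assumes that $n/m$ converges in $(0,1)$ and describes the upper deviations of order $m^\alpha$. These are Gaussian for $\alpha<2/3$, they have the cost of one long run of occupied cells for $\alpha>2/3$, and both effects are present for $\alpha=2/3$. The same paper gives the lower deviations at such loads, and the upper deviations of order $m^\alpha$, $\alpha>3/2$, when $m-n\ll m^{\alpha-1}$. This leaves out the loads tending to $0$, the passage from sparse to full tables, and the lower tail near saturation.

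Here we cover the whole range of Janson's theorem, for both tails and all sizes of deviation. As in \cite{KLP}, the results concern the logarithm of the probability, and prefactors are not computed. The main obstacle is that this logarithm may diverge arbitrarily slowly. One therefore cannot afford the powers of $m$ that are lost in a union bound over rotations, or in removing the conditioning from Janson's representation of $d_{m,n}$. We avoid the first loss by viewing $d_{m,n}$ as the supremum of an empirical process, and the second by a monotonicity property of the conditioned sums.

Several ideas are borrowed. The truncation of heavy-tailed summands is due to Nagaev \cite{Nagaev} and was brought to hashing in \cite{KLP}. The tail of the area under an excursion of a fixed random walk was studied by Duffy and Meyn \cite{DM} and by Perfilev and Wachtel \cite{PW}; we use the change of measure of \cite{PW} and make the estimates uniform in the drift. The monotonicity property rests on an argument of Efron \cite{Efron}, and is close to known results on conditioned Galton--Watson trees \cite{LW,Fleurat}. A competition between a Poisson term and a localized term was found for stars in random graphs by Akhmejanova and \v Sileikis \cite{AS}.

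Section \ref{sec:main} contains the statements. The largest upper deviations are handled in Section \ref{sec:one}. Section \ref{sec:inter} recalls Janson's representation and gathers uniform estimates. They are applied to the remaining upper deviations in Section \ref{sec:upper} and to the lower deviations in Section \ref{sec:lower}.

\section{Setting and main results}\label{sec:main}

\subsection{Model}

Let $1\le n\le m$ and let $U_1,\dots,U_n$ be independent and uniform on $(0,m]$. Item $j$ has address $H_j=\lceil U_j\rceil$ and takes the first free cell among $H_j,H_j+1,\dots$ (modulo $m$). Cutting the circle after each cell that remains empty gives the \emph{blocks}; if $n=m$, we cut after the cell filled last. No item leaves the block of its address, and a block with $k$ items contributes at most $\binom k2$ to $d=d_{m,n}$. Clearly $d_{m,n}$ is nondecreasing in $n$. We set
\[
N=m-n,\qquad \mu=n/m,\qquad \eps=1-\mu,\qquad M=\E[d],
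\]
\[
M_0=\frac{n^2}{2N},\qquad v=m\,\frac{\mu^2(6-6\mu+4\mu^2-\mu^3)}{12\,\eps^4},\qquad \sigma=\min(\sqrt v,m^{3/2}),
\]
with $M_0=v=\infty$ if $n=m$. By \cite[(5.4)]{Knuth}, $M=\frac n2\sum_{k\ge1}\mu^k\prod_{j\le k}(1-j/n)$. The product lies between $1-k(k+1)/(2n)$ and $e^{-k^2/(2n)}$. Hence $M\le n^{3/2}$ and, for $n<m$,
\begin{equation}\label{eq:scales}
0\le M_0-M\le\eps^{-3},\qquad M_0\le v,\qquad \eps^3M_0\asymp\eps^6v\asymp m\mu^2\eps^2 .
\end{equation}

Limits are taken along arbitrary sequences of parameters with $m\to\infty$. In the proofs we extract subsequences freely; in particular, we always assume that $\mu\to\mu_0\in[0,1]$, and we put $\eps_0=1-\mu_0$. The letters $c$ and $C$ denote positive absolute constants. Let $\mathcal A$ be the area under the standard Brownian excursion. The following result is proved in \cite{FPV,Janson}.

\begin{thm}[Standard deviations]\label{th:standard}
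If $n/\sqrt m\to a<\infty$, then $d$ converges in law to a Poisson variable of mean $a^2/2$. If $n\gg\sqrt m$ and $N\gg\sqrt m$, then $(d-M)/\sqrt v$ is asymptotically standard Gaussian. If $N/\sqrt m\to a<\infty$, then $d/m^{3/2}$ converges in law to an unbounded random variable, which is $\mathcal A$ for $a=0$.
\end{thm}

\subsection{Upper deviations}

For $\mu<1$, let $\gamma$ be the positive solution of $\mu(e^\gamma-1)=\gamma$, and let
\[
q=\sqrt{2\gamma(\gamma-2\eps)},\qquad \ell=\log(e/\mu).
\]
As $\mu\to0$, one has $\gamma\sim\log(1/\mu)$ and $q\sim\sqrt2\log(1/\mu)$. As $\mu\to1$, one has $\gamma\sim2\eps$ and $q^2\sim8\eps^3/3$. Thus, uniformly in $\mu\in(0,1)$,
\begin{equation}\label{eq:gq}
\gamma\asymp\eps\ell,\qquad q\asymp\eps^{3/2}\ell .
\end{equation}
Let $h(u)=(1+u)\log(1+u)-u$ for $u\ge-1$, and define
\begin{align*}
R(x)&=\min_{0\le y\le x}\bigl\{v\,h(y/v)+q\sqrt{x-y}\bigr\},\\
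B(z)&=\inf_{0\le L\le m}\ \sup_{t\ge0}\bigl\{t(z+L^2/2)-n\Lambda_L(t)\bigr\},
\end{align*}
where
\[
\Lambda_L(t)=\log\E\bigl[e^{t(L-U_1)_+}\bigr]=\log\Bigl(1+\frac{e^{tL}-1-tL}{tm}\Bigr).
\]

\begin{thm}[Upper deviations]\label{th:upper}
Assume that $x/(1+\sigma)\to\infty$ and that $z=M+x\le\binom n2$.

(i) If $x=o(\eps n^2)$, then $-\log\Prob(d\ge M+x)\sim R(x)$.

(ii) If $\eps n^2=O(x)$, then $-\log\Prob(d\ge M+x)\sim B(z)$. If, in addition, $x=o(n^2)$, then
\begin{equation}\label{eq:Bmod}
B(z)\sim\min_{0<l\le1}\frac{6\,(x+mNl^2/2)^2}{m^3\,l^3(4-3l)} .
\end{equation}
If instead $x\asymp n^2$ and $\Theta=mn/(n^2/2-z)\to\infty$, then
\begin{equation}\label{eq:Bext}
B(z)\sim\sqrt{2z}\,\log\Theta .
\end{equation}
\end{thm}

The theorem of \cite{KLP} on upper deviations in sparse tables is the case $\mu_0\in(0,1)$, $x=yN^\alpha$. In particular, $q$ is a closed form for the constant $q(\mu)$ of that paper. Formula \eqref{eq:Bmod} joins the rate $q\sqrt x$, valid just below $x\asymp mN$, to the rate $6x^2/m^3$ of full tables.

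\begin{rem}
If $n\gg\sqrt m\log m$, one may replace $vh(y/v)$ by $y^2/(2v)$ in $R$. The Gaussian rate $x^2/(2v)$ in (i) then holds up to $x=\frac32(qv)^{2/3}$, which is equivalent to $\frac32 6^{-1/3}m^{2/3}\eps^{-5/3}$ as $\mu\to1$. If $n\asymp\sqrt m\log m$, the transition takes place at $x\asymp\log^2m$ and involves the whole function $h$. Finally, $R(x)\sim\min\{x\log(x/v),q\sqrt x\}$ whenever $x\gg v$.
\end{rem}

In nearly empty tables, bounded values of $d$ are already unlikely, and the answer is of an arithmetic nature.

\begin{prop}[Bounded deviations]\label{prop:bounded}
Fix an integer $k\ge1$. If $n=o(\sqrt m)$ and $\binom n2\ge k$, then
\[
\Prob(d\ge k)\asymp\max\prod_i n^{k_i}m^{1-k_i},
\]
the maximum being over finite families of integers $k_i\ge2$ with $\sum k_i\le n$ and $\sum\binom{k_i}2\ge k$.
\end{prop}

\subsection{Lower deviations}

Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function $\Ai$. For $0\le a<1/2$, set
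\[
\Psi(a)=\sup_{r>0,\ w>-\alpha_1}\Bigl\{-\frac{r^3+r^2w+a^2}2-ar\,\frac{\Ai'(w)}{\Ai(w)}\Bigr\},\qquad\text{so that}\quad\Psi(0)=\frac{2\alpha_1^3}{27}.
\]
For $t>0$ and $p=e^{-t}$, the deformed exponential $\mathcal E_p(u)=\sum_{k\ge0}p^{k(k-1)/2}u^k/k!$ is entire of order $0$. It is classical that its zeros are real and negative (see \cite[Section 4.3]{Dovgal}). Thus $\mathcal E_p(u)=\prod_j(1+u/r_j)$ with $0<r_1\le r_2\le\cdots$, and we set
\[
\lambda_j(t)=1+\log((1-p)r_j),\qquad G(s,t)=\sum_{j\ge1}\frac{1-p}{e^{\lambda_j(t)-s}-1}\quad\text{for }s<\lambda_1(t).
\]

\begin{thm}[Lower deviations]\label{th:lower}
Let $z=M-x\ge0$.

(i) If $x/\sqrt v\to\infty$, and if $x=o(M)$ or $\mu\to0$, then $-\log\Prob(d\le z)\sim v\,h(-x/v)$.

(ii) If $m\ll z\ll m^{3/2}$ and $Nz/m^2\to a\in[0,1/2)$, then
\[
-\frac{z^2}{m^3}\log\Prob(d\le z)\to\Psi(a).
\]

(iii) If $\mu\to\mu_0\in(0,1]$ and $z/m\to\theta<\mu_0^2/(2\eps_0)$, then
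\[
-\frac1m\log\Prob(d\le z)\to\sup_{t>0,\ s<\lambda_1(t)}\bigl\{s-\theta t-\eps_0\log G(s,t)\bigr\}-\eps_0-\mu_0\log\mu_0 .
\]
The limits in (ii) and (iii) are positive and finite.
\end{thm}

For $\mu_0\in(0,1)$, part (i) with $x=yN^\alpha$ and part (iii) are given in \cite{KLP}, the latter in a different form.

\begin{rem}
These statements are exhaustive: if a tail probability of $d$ is positive and tends to $0$, then every subsequence has a further subsequence covered by one of them. Indeed, we may assume that one of the three cases of Theorem \ref{th:standard} holds. For the upper tail, this forces $x/(1+\sigma)\to\infty$, unless $n=o(\sqrt m)$ and $x$ is bounded. For the lower tail, the first case is impossible and the second one forces $x/\sqrt v\to\infty$. The third one forces $z=o(m^{3/2})$, because $d\le d_{m,m}$ and $\mathcal A$ charges every neighborhood of $0$. It remains to make $x/M$ and $z/m$ converge in $[0,\infty]$.
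\end{rem}

\section{Proofs: dominant blocks}\label{sec:one}

For a nonempty set $E$ of cells, let $f_E(i)$ be the number of forward steps from cell $i$ to $E$.

\begin{lem}\label{lem:var}
One has $d=\max_E\bigl\{\sum_{j=1}^nf_E(H_j)-\sum_{i=1}^mf_E(i)\bigr\}$.
\end{lem}

\begin{proof}
If item $j$ ends in cell $i_j$, its displacement is at least $f_E(H_j)-f_E(i_j)$, and the cells $i_j$ are distinct. When $E$ consists of the last cells of the blocks, these bounds are equalities and all the cells outside $E$ are occupied.
\end{proof}

Taking $E=\{\lfloor L\rfloor,\dots,m\}$, we get, for $0\le L\le m$,
\begin{equation}\label{eq:ramp}
d\ge\sum_{j=1}^n(L-U_j)_+-\frac{L^2}2-2n .
\end{equation}
The proof of Theorem \ref{th:upper} (ii) splits into three cases. In all of them $n\to\infty$, since $x\to\infty$.

\subsection{Upper moderate deviations - Theorem \ref{th:upper} (ii)}

Assume that $x=o(n^2)$, so that $\eps\to0$. We have $x\gg\sigma\asymp m^{3/2}\min(1,1/(m\eps^2))$ and $\eps m^2=O(x)$. Therefore $x\gg m^{3/2}$ and $z\sim x$. Let
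\[
\omega=\frac{z^2}{m^3}\to\infty,\qquad a=\lim\frac{mN}z<\infty,\qquad g(l)=\frac{l^3}3-\frac{l^4}4,\qquad\beta=\min_{0<l\le1}\frac{(1+al^2/2)^2}{2g(l)}.
\]
For $L=lm$, the variable $(L-U_1)_+$ has mean $ml^2/2$ and variance $m^2g(l)$. For $t=\tau z/m^3$, one has $tm\to0$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\omega^{-1}\bigl[t(z+L^2/2)-n\Lambda_L(t)\bigr]\to\tau(1+al^2/2)-\tau^2g(l)/2,
\end{equation}
uniformly for $l\in[0,1]$ and bounded real $\tau$. The choice $\tau=\min\{2\beta,(1+al^2/2)/g(l)\}$ shows that $\liminf B(z)/\omega\ge\beta$. For the optimal $l$, the suprema in $\tau$ converge by concavity. Hence $B(z)\sim\beta\omega$, which is \eqref{eq:Bmod}. For the same $l$, \eqref{eq:ramp}, \eqref{eq:taylor}, and the G\"artner--Ellis theorem yield $\liminf\omega^{-1}\log\Prob(d\ge z)\ge-\beta$.

For the upper bound, let $l_1,l_2,\dots$ be the gaps between consecutive points of $E$, and let $l(E)=m^{-1}(\sum l_i^2)^{1/2}\in(0,1]$. Since $\sum l_i^3\le(ml(E))^3$,
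\[
\E[f_E(H_1)]=\frac{m\,l(E)^2-1}2,\qquad\Var(f_E(H_1))\le m^2g(l(E))+m .
\]
With $\Phi_E=\sum_j(f_E(H_j)-\E[f_E(H_j)])$, Lemma \ref{lem:var} reads $d=\max_E\{\Phi_E-N(m\,l(E)^2-1)/2\}$. The total variation of $f_E$ is at most $2m$. A summation by parts and the Dvoretzky--Kiefer--Wolfowitz inequality therefore give $\E[\max_E|\Phi_E|]=O(m^{3/2})=o(z)$.

We now use Bousquet's inequality \cite{Bousquet}. If $Z$ is the maximum of $\sum_jf(H_j)$ over a finite class of centered functions, bounded by $m$ and with variances at most $\varsigma^2$, then, for $u>0$,
\[
\Prob(Z\ge\E[Z]+u)\le\exp\Bigl(-\frac{u^2}{2n\varsigma^2+4m\E[Z]+2mu/3}\Bigr).
\]
Fix an integer $K$ and apply this to each class $\{E:(k-1)/K<l(E)\le k/K\}$. As $g$ is increasing on $[0,1]$ and $z=o(m^2)$, we obtain
\[
\limsup\omega^{-1}\log\Prob(d\ge z)\le-\min_{1\le k\le K}\frac{\bigl(1+a(k-1)^2/(2K^2)\bigr)^2}{2g(k/K)}.
\]
The right-hand side tends to $-\beta$ as $K\to\infty$.\qed

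\subsection{Upper large deviations - Theorem \ref{th:upper} (ii)}

Assume that $z/n^2\to\delta>0$ and that $\Theta$ is bounded, so that $\mu_0>0$ and $\delta<1/2$. This case is treated in \cite{KLP}; we give a short proof which produces the rate in the form $B$. Let
\[
I_l(u)=\sup_{\tau\ge0}\bigl\{\tau u-\log\E[e^{\tau(l-U_1/m)_+}]\bigr\},\qquad\text{so that}\qquad\frac{B(z)}n=\min_{0\le l\le1}I_l\Bigl(\frac{z/m^2+l^2/2}\mu\Bigr).
\]
The function $I_l(u)$ is lower semicontinuous in $(l,u)$ and positive for $u>l^2/2$. For $u>0$, it is finite exactly when $u<l$, and it is continuous in $u$ there. Put $u_l=\delta\mu_0+l^2/(2\mu_0)$ and $\beta=\min_lI_l(u_l)$. Then $\beta>0$, and $\beta<\infty$ because $u_{\mu_0}<\mu_0$. These properties imply that $B(z)/n\to\beta$. By \eqref{eq:ramp} and Cram\'er's theorem, $\liminf n^{-1}\log\Prob(d\ge z)\ge-\beta$.

Fix a small $\eta>0$ and call a block \emph{large} if it has at least $\eta n$ items. The other blocks contribute at most $\eta n^2/2$ to $d$. Let $l_i$ be the lengths of the large blocks and $L^2=\sum l_i^2\le m^2$. On each large block, viewed as an arc of $(0,m]$, let $F$ be the distance to the end of the arc, and let $F=0$ elsewhere. Then $d\le\sum_jF(U_j)-L^2/2+\eta n^2$ eventually. There are at most $(m^2+1)^{1/\eta}$ possible functions $F$. For a fixed one and $t>0$,
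\[
\E[e^{tF(U_1)}]=1+\sum_i\frac{e^{tl_i}-1-tl_i}{tm}\le e^{\Lambda_L(t)},
\]
since $\sum l_i^k\le L^k$ for $k\ge2$. Hence $\Prob(d\ge z)\le(m^2+1)^{1/\eta}e^{-B(z-\eta n^2)}$. We conclude by letting $\eta\to0$ and using lower semicontinuity.\qed

\subsection{Upper extreme deviations - Theorem \ref{th:upper} (ii)}

Assume that $z/n^2\to\delta>0$ and $\Theta\to\infty$. Let $r=n^2/2-z\ge n/2$, so that $\Theta=mn/r$. For $L>0$ and $t=n/r+(\log\Theta)/L$, one has $e^{\Lambda_L(t)}\le2e^{tL}/\Theta$. Since $z+L^2/2-nL\ge-r$,
\[
t(z+L^2/2)-n\Lambda_L(t)\ge(z/L+L/2)\log\Theta-2n\ge\sqrt{2z}\log\Theta-2n .
\]
This is the required lower bound on $B(z)$.

Let $k_i$ be the numbers of items in the blocks, and let $p_j\ge1$ be the rank of cell $H_j$ in its block. Then $d=\sum_i\binom{k_i+1}2-\sum_jp_j$. If $d\ge z$, it follows that $\sum_jp_j\le2r$, so at most $\eta n$ items satisfy $p_j>2r/(\eta n)$. Moreover, the large blocks contain at least $(2z-\eta n^2)^{1/2}$ items. Thus at least $k=(2z-\eta n^2)^{1/2}-\eta n$ addresses lie in a union of $\lfloor1/\eta\rfloor$ arcs of $\lfloor2r/(\eta n)\rfloor$ cells, and
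\[
\Prob(d\ge z)\le m^{1/\eta}\,2^n\bigl(2/(\eta^2\Theta)\bigr)^k .
\]
As $\Theta\ge m/n$, one has $\log m=o(n\log\Theta)$. Letting $\eta\to0$ gives $-\log\Prob(d\ge z)\ge(1-o(1))\sqrt{2z}\log\Theta$.

Conversely, let $(L,w)=(n,r/n)$ if $\delta=1/2$, and $(L,w)=(\sqrt{2z}+2\eta n,\eta n)$ with $\eta$ small if $\delta<1/2$. In both cases, $1/2\le w\le L\le n$, $L^2/2-Lw\ge z$, and $\log(m/w)\sim\log\Theta$. From
\[
n\Lambda_L(t)\ge L\Lambda_L(t)\ge L\bigl(t(L-w)-\log(m/w)\bigr)
\]
we get $B(z)\le L\log(m/w)$. If the first $k=\lceil L\rceil$ addresses are at most $w+1/2$, then $d\ge\binom{k+1}2-k(w+1/2)\ge z$. So $\Prob(d\ge z)\ge(w/(2m))^{L+1}$. Letting $\eta\to0$ proves \eqref{eq:Bext} and completes the proof of (ii).\qed

\subsection{Bounded deviations - Proposition \ref{prop:bounded}}

Each factor $n^{k_i}m^{1-k_i}$ is eventually less than $1$ and decreases with $k_i$. The maximum is thus attained by a family of at most $k$ integers not exceeding $k+1$, and there are finitely many such families. If $d\ge k$, select at most $k$ blocks with positive displacements adding up to at least $k$. Let $k_i$ be their numbers of items, capped at $k+1$. Then $\sum\binom{k_i}2\ge k$, and the first $k_i$ cells of the $i$th block contain at least $k_i$ addresses. A union bound gives the upper estimate.

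Conversely, choose a collection of disjoint groups of items of sizes $k_i$, and require that two items share an address exactly when they belong to a common group. The number of these events is of order $\prod n^{k_i}$. They are disjoint, each has probability $(1+o(1))\prod m^{1-k_i}$, and each implies $d\ge\sum\binom{k_i}2$.\qed

\section{Interlude}\label{sec:inter}

Throughout this section, $n<m$.

\subsection{Janson's reformulation and a monotonicity property}

Let $\xi_1,\xi_2,\dots$ be independent Poisson variables of mean $\mu$, and let
\[
W_k=\sum_{i\le k}(\xi_i-1),\qquad Q_k=W_k-\min_{0\le i\le k}W_i,\qquad S_j=\min\{k:W_k=-j\},\qquad T_j=\sum_{k\le S_j}Q_k .
\]
The increments $(X_j,Y_j)$ of $(S_j,T_j)$ are independent copies of $(X,Y)=(S_1,\sum_{k<S_1}W_k)$. The variable $X$ has the Borel law $\Prob(X=l)=e^{-\mu l}(\mu l)^{l-1}/l!$, and $Y$ given $X=l$ is distributed as $d_{l,l-1}$. By \cite[Lemma 4.1]{Janson},
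\begin{equation}\label{eq:janson}
\mathcal L(d)=\mathcal L(T_N\mid S_N=m).
\end{equation}
Let $V=n/\eps^2$ and $\rho=\mu/\eps$. The moments of $(X,Y)$ are known (see \cite[Section 4]{Janson}; they can also be read from \cite[(4.5)]{Knuth}):
\begin{equation}\label{eq:moments}
\begin{gathered}
\E[S_N]=m,\qquad\E[T_N]=M_0,\qquad\Var(S_N)=V,\\
\Var(T_N-\rho S_N)=v,\qquad\Cov(S_N,T_N-\rho S_N)=0 .
\end{gathered}
\end{equation}
Note that $\sqrt{v/V}\asymp\sqrt\mu/\eps\ge\rho$. Since $\mu e^{1-\mu}\le\min(e\mu,e^{-\eps^2/2})$, Stirling's bounds give, for $l\ge2$,
\begin{equation}\label{eq:borel}
\Prob(X=l)\le\min\bigl\{(e\mu)^{l-1},\ C\mu\,l^{-3/2}e^{-\eps^2l/2}\bigr\}.
\end{equation}

\begin{lem}[Monotonicity]\label{lem:mono}
The law of $T_N$ given $S_N=k$ is stochastically nondecreasing in $k\ge N$.
\end{lem}

\begin{proof}
Let $p_i(w)=\Prob(S_N>i,\ W_i=w)$. One passes from $p_{i-1}$ to $p_i$ by a convolution with the law of $\xi_i-1$, followed by a restriction to $w>-N$. Hence $p_i$ is log-concave and its support is an interval. For $w$ in this support, let $\nu_{i,w}$ be the law of $(\xi_1,\dots,\xi_i)$ given $S_N>i$ and $W_i=w$. We show by induction on $i$ that $\nu_{i,w}$ is stochastically nondecreasing in $w$ for the product order.

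Under $\nu_{i,w}$, the pair $(W_{i-1},\xi_i-1)$ is distributed as two independent log-concave variables conditioned on having sum $w$. When $w$ is raised by $1$, each of them increases in the likelihood ratio order. The quantile coupling therefore raises $W_{i-1}$ by $0$ or $1$, so that neither coordinate decreases. Given the pair, $(\xi_1,\dots,\xi_{i-1})$ has law $\nu_{i-1,W_{i-1}}$, and the induction hypothesis applies.

Given $S_N=k$, the vector $(\xi_1,\dots,\xi_{k-1})$ has law $\nu_{k-1,1-N}$, and $T_N=\sum_{i<k}Q_i$. Given $S_N=k+1$, its law is a mixture of the $\nu_{k-1,w}$ with $w\ge1-N$, and $T_N\ge\sum_{i<k}Q_i$. Each $Q_i$ is a nondecreasing function of this vector, whence the result.
\end{proof}

\begin{prop}\label{prop:transfer}
Assume that $n\eps^2\to\infty$. Eventually, for every monotone function $F\ge0$,
\begin{equation}\label{eq:up}
\E[F(d)]\le C\,\E\bigl[F(T_N);\ |S_N-m|\le\sqrt V\bigr].
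\end{equation}
If $F$ is nonincreasing, then
\begin{equation}\label{eq:down}
\E[F(d)]\ge\E[F(T_N);\ S_N\ge m].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:borel}, $N\E[|X-\E[X]|^3]/V^{3/2}\le C(n\eps^2)^{-1/2}$, so $(S_N-m)/\sqrt V$ is asymptotically standard Gaussian. Both events $\{0\le\pm(S_N-m)\le\sqrt V\}$ thus have probability at least $1/3$ eventually. It remains to apply \eqref{eq:janson} and Lemma \ref{lem:mono}.
\end{proof}

For an integer $L\ge0$, let $A_L=\sum_{k<L}W_k=\sum_{0\le j<L}j(\xi_{L-j}-1)$. We shall use twice the following fact \cite{Choi}: a Poisson variable whose mean does not exceed an integer $k$ is at most $k$ with probability at least $1/2$.

\begin{lem}\label{lem:split}
For every integer $L\in[0,m]$ and all real $z$ and $u$,
\[
\Prob(d\ge z+u)\ge\tfrac12\,\Prob(A_L\ge z,\ W_L\le0)\ \Prob(S_N\le m-L,\ T_N\ge u).
\]
\end{lem}

\begin{proof}
Let $(S^*_j,T^*_j)$ be built from the walk restarted at time $L$. Consider the event
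\[
A_L\ge z,\quad W_L\le0,\qquad S_N^*\le m-L,\quad T_N^*\ge u,\qquad W_m\le W_{L+S_N^*}.
\]
By the Markov property, its probability is at least the right-hand side. Send $\xi_i$ items to address $i$, for $i\le m$. On this event there are $m+W_m\le n$ items. Their total displacement is at least $A_L+T_N^*$, by Lemma \ref{lem:var} with $E$ made of $L,L+S_1^*,\dots,L+S_N^*$ and all the later cells. Finally, given that there are $k\le n$ items, this displacement is distributed as $d_{m,k}\le d_{m,n}$.
\end{proof}

\subsection{Tail estimates}

Let $\phi(s)=\mu(e^s-1)-s$ be the log-Laplace transform of $\xi_1-1$. It vanishes at $0$ and $\gamma$, its total variation on $[0,\gamma]$ is at most $2\gamma$, and $\int_0^\gamma\phi=-q^2/4$. For $L\ge1$ and $t=\gamma/L$, it follows that
\begin{equation}\label{eq:riemann}
\log\E[e^{tA_L}]=\sum_{0\le j<L}\phi(tj)\in\Bigl[-\frac{q^2}{4t}-2\gamma,\ -\frac{q^2}{4t}+2\gamma\Bigr].
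\end{equation}
As in \cite{PW}, let $\Prob_L$ be the probability with density proportional to $e^{tA_L}$. Under $\Prob_L$, the $\xi_i$ are independent Poisson variables, and $\xi_{L-j}$ has mean $\mu e^{tj}$ for $0\le j<L$.

\begin{prop}[Tail of $Y$]\label{prop:tail}
For all $\mu,\eta\in(0,1)$ and all $y\ge4\eps^{-3}$,
\[
\Prob(Y\ge y)\le\frac\eps\eta\exp\bigl(C\ell-(1-\eta)q\sqrt y\bigr).
\]
\end{prop}

\begin{proof}
Let $w=\lceil\eps^{-2}\rceil$ and $y'=y-4\eps^{-3}$. For $k\ge1$, put $L=kw$, $t=\gamma/L$, and $F_k=\{L-w<X\le L,\ Y\ge y\}$. On $F_k$, the conditional mean of $A_L$ given the walk up to time $X$ is at least $Y-w-\eps w^2/2\ge y'$. By Jensen's inequality and \eqref{eq:riemann},
\[
\Prob(F_k)\le e^{-ty'}\E[e^{tA_L};F_k]\le e^{2\gamma-ty'-q^2/(4t)}\,\Prob_L(Y\ge y).
\]
Let $\Prob^*$ be the law under which all the $\xi_i$ have mean $\mu e^\gamma$. Its density up to time $i$ is $e^{\gamma W_i}$, which equals $e^{-\gamma}$ at time $X$. Since $Y$ is a nondecreasing function of the $\xi_i$ (allowing $X=\infty$),
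\[
\Prob_L(Y\ge y)\le\Prob^*(Y\ge y)\le1-e^{-\gamma}\Prob(Y<y)\le\gamma+\E[Y]/y\le\gamma+\eps .
\]
Moreover, $ty'+q^2/(4t)\ge(1-\eta)q\sqrt{y'}+\eta kq^2w/(4\gamma)$. By \eqref{eq:gq}, one has $q^2w/\gamma\ge c$, $q\sqrt{y'}\ge q\sqrt y-C\ell$, and $(\gamma+\eps)e^{2\gamma}\le\eps e^{C\ell}$. Summing over $k$ ends the proof.
\end{proof}

\begin{prop}[Cost of a large area]\label{prop:area}
Assume that $\eps^3z\to\infty$ and let $\eta>0$. There are integers $L=O(\sqrt{z/\eps})$ such that, eventually, $\Prob(A_L\ge z,\ W_L\le0)\ge e^{-(1+\eta)q\sqrt z}$.
\end{prop}

\begin{proof}
Suppose first that $\mu_0>0$. Fix $\delta>0$ and take $L=\lceil2\gamma\sqrt{(1+\delta)z}/q\rceil\asymp\sqrt{z/\eps}$, so that $t=\gamma/L\sim q/(2\sqrt{(1+\delta)z})$. Under $\Prob_L$, the variable $W_L+L$ is Poisson with mean at most $\mu(e^\gamma-1)/t=L$. The variance of $A_L$ is at most $L^3=o(z^2)$, and its mean is
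\[
\sum_{j<L}j\phi'(tj)=\frac1{t^2}\int_0^\gamma s\phi'(s)\,ds+O(L\gamma)=\frac{q^2}{4t^2}+o(z)\sim(1+\delta)z .
\]
Hence $\Prob_L(z\le A_L\le(1+2\delta)z,\ W_L\le0)\ge1/3$ eventually. By \eqref{eq:riemann}, the probability to be estimated is at least $\frac13\exp(-2\gamma-q^2/(4t)-(1+2\delta)tz)$. As $q\sqrt z\to\infty$, it suffices to take $\delta$ small.

If $\mu_0=0$, fix an integer $K\ge2$, and let $j=\lceil(2z/(K(K-1)))^{1/2}\rceil$ and $L=Kj$. Require that $\xi_i=K$ for $i\le j$ and $\xi_i=0$ for $j<i\le L$. Then $W_L=0$ and $A_L=K(K-1)j^2/2\ge z$. The logarithm of the probability of this event is equivalent to $-L\log(1/\mu)\sim-(K/(K-1))^{1/2}q\sqrt z$. It suffices to take $K$ large.
\end{proof}

\subsection{Useful limit theorems}

Given a truncation level $b\in(0,\infty]$, let $Y'=Y\ind_{Y\le b}$, $T'=\sum_{i\le N}Y_i\ind_{Y_i\le b}$, and
\[
\Delta=T'-\E[T']-\rho(S_N-m),\qquad\psi(s,t)=\log\E\bigl[e^{s(S_N-m)+t\Delta}\bigr].
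\]
We call a sequence $(b,t)$ \emph{admissible} if $\eps^3b\to\infty$, $t=o(\eps^3\ell)$, and either $t\le0$ or $t\sqrt b=o(q)$.

\begin{lem}\label{lem:hess}
If $(b,t)$ is admissible and $s=o(\eps^2)$, then, at the point $(s,t)$,
\[
\partial_s^2\psi\sim V,\qquad\partial_t^2\psi\sim ve^t,\qquad\partial_s\partial_t\psi=o(\sqrt{Vv}).
\]
\end{lem}

\begin{proof}
The Hessian of $\psi$ is $N$ times the covariance matrix of $(X,Y'-\rho X)$ under the law with density proportional to $e^\Gamma$, where $\Gamma=(s-\rho t)(X-1)+tY'$. Since $\mu\ell\le1$, we have $s-\rho t=o(\eps^2)$. Also, $tY'\le o(q)\sqrt Y$.

Suppose that $\mu_0>0$, so that $t\to0$. With $\hat X=\eps^2(X-1)$ and $\hat Y=\eps^3Y$, one has $|\Gamma|\le o(1)(\hat X+\hat Y)$ and $\Gamma_+\le o(1)(\hat X+\hat Y^{1/2})$. For $j=1,2,3$ and a small fixed $\delta>0$, it follows that
\[
\E\bigl[(\hat X+\hat Y)^je^{\Gamma_+}\bigr]=O\Bigl(\E\bigl[\hat Xe^{\delta\hat X}+\hat Ye^{\delta\hat Y^{1/2}}\bigr]\Bigr)=O(\eps),
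\]
by \eqref{eq:borel}, Proposition \ref{prop:tail}, and $\E[\hat Y]\le\eps$. As $|e^\Gamma-1|\le|\Gamma|e^{\Gamma_+}$, the weight $e^\Gamma$ changes the moments of order $0$, $1$, and $2$ of $(\hat X,\eps^3Y')$ by $o(\eps)$. So does the truncation, because $\ind_{Y>b}\le\hat Y/(\eps^3b)$. By \eqref{eq:moments}, $\hat X$ and $\hat Y-\mu\hat X$ are uncorrelated, with variances $\eps^4V/N\asymp\eps$ and $\eps^6v/N\asymp\eps$. The result follows.

Suppose that $\mu_0=0$. Then $e^t=\mu^{o(1)}$, and $\Gamma\le o(\ell)(X-1)$ since $\sqrt Y\le X-1$. By \eqref{eq:borel}, the event $\{X\ge4\}$ contributes at most $\mu^{3-o(1)}$ to the weighted moments of order at most $2$. The other values of $(X-1,Y')$ are $(0,0)$, $(1,0)$, $(2,0)$, and $(2,1)$. Their weighted probabilities are equivalent to $1$, $\mu$, $\mu^2$, and $\mu^2e^t/2$. As $\rho\sim\mu$, the two variances are equivalent to $\mu\sim V/N$ and $\mu^2e^t/2\sim ve^t/N$, and the covariance is $O(\mu^{2-o(1)})=o(\mu^{3/2})$.
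\end{proof}

The lemma holds along every such sequence, hence uniformly on the rectangle with opposite corners $(0,0)$ and $(s,t)$. Since $\psi$ and its gradient vanish at the origin, integration gives
\begin{equation}\label{eq:psi}
\psi(0,t)=(1+o(1))\,v(e^t-1-t).
\end{equation}
Recall also that $ty-v(e^t-1-t)=vh(y/v)$ when $t=\log(1+y/v)$.

\begin{prop}[Joint lower bound]\label{prop:joint}
Assume that $n\eps^2\to\infty$, $x/(1+\sqrt v)\to\infty$, and $0\le L=o(\min(n,\eps x))$. Let $y=0$ or $|y|\asymp x$. Assume that $t=\log(1+y/v)$ is bounded from below and that $(b,t)$ is admissible. Then, for each $\eta>0$ and either sign, eventually,
\[
\log\Prob\bigl(\pm(S_N-m)\ge L,\ |T'-\E[T']-y|\le\eta x\bigr)\ge-(1+\eta)\,vh(y/v)-C(1+L^2/V).
\]
\end{prop}

\begin{proof}
As $t$ is bounded from below, $|t|v=O(|y|)$ and $ty=O(vh(y/v))$. Fix $\delta>0$ and set
\[
D=L+(10+\delta|t|\sqrt v)\sqrt V,\qquad s=\pm2D/V .
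\]
Using $\sqrt{v/V}\asymp\sqrt\mu/\eps$ and $\ell\sqrt\mu\le C$, we see that $s=o(\eps^2)$ and $D\sqrt{v/V}=O(\delta x)+o(x)$. Integrating the estimates of Lemma \ref{lem:hess} gives
\[
\partial_s\psi(0,t)=o(D),\qquad\partial_s\psi(s,t)\sim\pm2D,\qquad\partial_t\psi(s,t)=y+o(x).
\]
Under the law tilted by $e^{s(S_N-m)+t\Delta}$, the last two quantities are the means of $S_N-m$ and $\Delta$. The variances are equivalent to $V\le D^2/100$ and $v+y=o(x^2)$. So, with tilted probability at least $1/2$, one has $D\le\pm(S_N-m)\le3D$ and $\Delta=y+o(x)$. On this event,
\[
T'-\E[T']=\Delta+\rho(S_N-m)=y+O(\delta x)+o(x).
\]
By convexity, $\psi(s,t)\ge\psi(0,t)-|s|D$. The logarithm of the original probability of the event is thus at least
\[
-\log2+\psi(0,t)-(1+o(1))\,ty-4|s|D=-\log2-(1+o(1))\,vh(y/v)-8D^2/V .
\]
Finally, $D^2/V\le3(L^2/V+100+\delta^2t^2v)$ and $t^2v=O(vh(y/v))$. It suffices to take $\delta$ small.
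\end{proof}

\section{Proofs: upper deviations - Theorem \ref{th:upper} (i)}\label{sec:upper}

The assumptions imply that
\begin{equation}\label{eq:regime}
n\eps^2\to\infty,\qquad x/\sqrt v\to\infty,\qquad\eps^3x\to\infty .
\end{equation}
This is clear if $\mu_0<1$. If $\mu_0=1$, then $\sigma\asymp m^{3/2}\min(1,1/(m\eps^2))=o(\eps m^2)$ forces $m\eps^2\to\infty$. Hence $\sigma=\sqrt v$ eventually, and \eqref{eq:scales} gives the last limit. Since $h(u)\ge c\min(u,u^2)$ and $h(\lambda u)\le\lambda^2h(u)$ for $u\ge0$ and $\lambda\ge1$,
\begin{equation}\label{eq:R}
R(x)\to\infty,\qquad R(\lambda x)\le\lambda^2R(x)\quad(\lambda\ge1).
\end{equation}

Take $b=\eps^{-3}(\eps^3x)^{1/2}$. Then $(b,t)$ is admissible whenever $0\le t=O(q/\sqrt x)$. Fix $\eta\in(0,1/4)$. By \eqref{eq:scales} and \eqref{eq:regime}, $N\eps\le Ce^{2\ell}(\eps^3x)^2$. Proposition \ref{prop:tail}, applied with $\eta/2$, therefore yields
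\begin{equation}\label{eq:big}
N\,\E\bigl[e^{(1-\eta)q\sqrt Y};\ Y>b\bigr]=O\Bigl((\eps^3x)^2\exp\bigl(C\ell-c\eta\ell(\eps^3x)^{1/4}\bigr)\Bigr)\to0 .
\end{equation}
In particular, $N\E[Y;Y>b]=o(\eps^{-3})$, so that $\E[T']=M+o(x)$ by \eqref{eq:scales}.

\paragraph{Upper bound.}
Let $T''=T_N-T'$ and fix an integer $K\ge3$. Since $\rho\sqrt V=O(\sqrt v)=o(x)$, \eqref{eq:up} gives
\begin{equation}\label{eq:grid}
\Prob(d\ge M+x)\le C\,\Prob\bigl(\Delta+T''\ge(1-1/K)x\bigr)\le C\sum_{j=0}^{K-2}\Prob(\Delta_+\ge y_j,\ T''\ge z_j),
\end{equation}
where $y_j=jx/K$ and $z_j=(K-2-j)x/K$. Fix $j$ and let $t=\min\{\log(1+y_j/v),\ 2Kq/\sqrt x\}$. The variable $\Gamma=tY'-\rho t(X-1)$ is nonpositive on $\{Y>b\}$, and $\E[e^\Gamma]\ge e^{-\rho^2t}\to1$. Using $\sqrt{T''}\le\sum_i\sqrt{Y_i}\,\ind_{Y_i>b}$ and \eqref{eq:big}, we get
\[
\E\bigl[e^{t\Delta+(1-\eta)q\sqrt{T''}}\bigr]\le e^{\psi(0,t)}\Bigl(1+2\,\E\bigl[e^{(1-\eta)q\sqrt Y};Y>b\bigr]\Bigr)^N=e^{\psi(0,t)+o(1)} .
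\]
Moreover,
\begin{equation}\label{eq:half}
v(e^t-1-t)\le tv(e^t-1)/2\le ty_j/2 .
\end{equation}
By \eqref{eq:psi} and Markov's inequality (note that $t=0$ if $j=0$),
\[
\log\Prob(\Delta_+\ge y_j,\ T''\ge z_j)\le-(1-\eta)\bigl[ty_j-v(e^t-1-t)+q\sqrt{z_j}\bigr]+o(1).
\]
If $t=\log(1+y_j/v)$, the bracket equals $vh(y_j/v)+q\sqrt{z_j}$. Otherwise $j\ge1$, and the bracket is at least $ty_j/2\ge q\sqrt x$. In both cases, it is at least $R((1-2/K)x)\ge(1-2/K)^2R(x)$. We insert this in \eqref{eq:grid}, then let $K\to\infty$ and $\eta\to0$.

\paragraph{Lower bound.}
Let $y$ be a minimizer in the definition of $R(x)$ and, in this paragraph, let $z=x-y$. Replace $y$ or $z$ by $0$ if it is less than $\eta x$. Then $y+z\ge(1-2\eta)x$ and $vh(y/v)+q\sqrt z\le R(x)\le q\sqrt x$. If $y>0$, then, as in \eqref{eq:half},
\[
t=\log(1+y/v)\le2vh(y/v)/y=O(q/\sqrt x).
\]
So $(b,t)$ is admissible. Let $L$ be given by Proposition \ref{prop:area} if $z>0$, and let $L=0$ otherwise. Since $\eps^{-3}\ll x\ll\eps n^2$, one has $L=o(\min(n,\eps x))$ and
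\[
L^2/V=O(\eps z/n)=o(1)\,q\sqrt z=o(R(x)).
\]
Lemma \ref{lem:split} with $u=\E[T']+y-\eta x$, Propositions \ref{prop:area} and \ref{prop:joint}, and $T_N\ge T'$ now give, eventually,
\[
\log\Prob\bigl(d\ge M+(1-4\eta)x\bigr)\ge-(1+2\eta)R(x).
\]
We apply this with $x/(1-4\eta)$ in place of $x$, use \eqref{eq:R}, and let $\eta\to0$.\qed

\section{Proofs: lower deviations}\label{sec:lower}

\subsection{Lower Gaussian and Poisson deviations - Theorem \ref{th:lower} (i)}

As $\sqrt v\ll x\le M_0$, \eqref{eq:scales} shows that $m\mu^2\eps^2\to\infty$. Hence \eqref{eq:regime} holds and $M_0=M+o(x)$. Assume first that $\lim x/v<1$, and take $b=\infty$ and $t=\log(1-x/v)$. This pair is admissible: $t=o(M_0/v)=o(\eps^3)$ if $x=o(M)$, and $t=O(1)=o(\ell)$ if $\mu\to0$. By \eqref{eq:up} and \eqref{eq:psi},
\[
\Prob(d\le z)\le C\,\Prob(\Delta\le-x+o(x))\le Ce^{\psi(0,t)+(1+o(1))tx}=e^{-(1+o(1))vh(-x/v)} .
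\]
By \eqref{eq:down}, $\Prob(d\le z)\ge\Prob(S_N\ge m,\ T_N\le z)$. Proposition \ref{prop:joint} with $L=0$ and $y=-(1+2\eta)x$ gives the matching bound as $\eta\to0$.

If $x/v\to1$, then $\mu\to0$ and $h(-x/v)\to1$. The upper bound follows from the previous case by monotonicity in $x$. The lower bound follows from $\Prob(d=0)=\prod_{j<n}(1-j/m)=e^{-(1+o(1))v}$.\qed

\subsection{The Laplace transform of a block}

Let $\pi_l(t)=\frac{l^{l-1}e^{-l}}{l!}\E[e^{-td_{l,l-1}}]$. By \cite[(2.17)]{Knuth}, with $p=e^{-t}$,
\[
\log\mathcal E_p(u)=\sum_{l\ge1}(p-1)^{l-1}\,l^{l-2}\,\E[p^{d_{l,l-1}}]\,\frac{u^l}{l!}.
\]
Comparing with the product formula for $\mathcal E_p$, we obtain
\begin{equation}\label{eq:pi}
\pi_l(t)=(1-p)\sum_je^{-l\lambda_j(t)},\qquad G(s,t)=\sum_{l\ge1}e^{sl}\pi_l(t).
\end{equation}
Consequently, with $\kappa=\mu-1-\log\mu$,
\begin{equation}\label{eq:XY}
\E[e^{sX-tY}]=G(s-\kappa,t)/\mu\qquad\text{for }s-\kappa<\lambda_1(t).
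\end{equation}
The function $\lambda_1=-\lim_ll^{-1}\log\pi_l$ is concave, hence continuous on $(0,\infty)$. It takes values in $[0,1]$, since $e^{-l}\le\pi_l\le1$. It is smooth by the implicit function theorem, because $\mathcal E_p'(-r_1)=\mathcal E_p(-pr_1)\ne0$.

The first assertion of the next lemma is known in a more precise form \cite[Section 4.3]{Dovgal}, and the integral evaluated in its proof goes back to Louchard \cite{Louchard}.

\begin{lem}\label{lem:airy}
As $t\to0$, $\lambda_1(t)\sim2^{-1/3}\alpha_1t^{2/3}$. If moreover $st^{-2/3}\to-2^{-1/3}w$ with $w>-\alpha_1$, then
\[
t^{-1/3}(G(s,t)-1)\to2^{1/3}\Ai'(w)/\Ai(w).
\]
\end{lem}

\begin{proof}
We use the classical formula $\E[e^{-u^{3/2}\mathcal A}]=\sqrt{2\pi u^3}\sum_je^{-2^{-1/3}\alpha_ju}$ for $u>0$ (see \cite{Louchard,JansonSurvey}). If $lt^{2/3}\to u$, then \eqref{eq:pi}, Stirling's formula, and Theorem \ref{th:standard} give
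\[
\sum_je^{-l\lambda_j(t)}\to\sum_je^{-2^{-1/3}\alpha_ju}.
\]
By the continuity theorem for Laplace transforms, the counting measure of the points $t^{-2/3}\lambda_j(t)$ converges vaguely on $[0,\infty)$ to that of the points $2^{-1/3}\alpha_j$. The first assertion follows.

Next, $G(s,t)-1=\sum_l(e^{sl}\pi_l(t)-\pi_l(0))$. For $l\le l_0=\lfloor t^{-2/3}\rfloor$, the summand is $O(l^{-1/2}t^{2/3})$, since $\E[d_{l,l-1}]\le l^{3/2}$. For $l>l_0$, \eqref{eq:pi} gives $\pi_l(t)\le\pi_{l_0}(t)e^{-(l-l_0)\lambda_1(t)}$. Hence $e^{sl}\pi_l(t)=O(te^{-\delta lt^{2/3}})$ for some $\delta>0$. By dominated convergence,
\[
t^{-1/3}(G(s,t)-1)\to\int_0^\infty\bigl(e^{-2^{-1/3}wu}\,\E[e^{-u^{3/2}\mathcal A}]-1\bigr)\frac{du}{\sqrt{2\pi u^3}} .
\]
As a function of $w$, this integral has derivative $-2^{1/3}\sum_j(w+\alpha_j)^{-2}$, and it equals $-2^{1/3}\sqrt w+o(1)$ as $w\to\infty$. The function $2^{1/3}\Ai'/\Ai$ has the same two properties, by the Hadamard product and the asymptotics of $\Ai$. So they coincide.
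\end{proof}

\subsection{Lower large deviations - Theorem \ref{th:lower} (ii) and (iii)}

We treat both parts together. In case (ii), let $\omega=m^3/z^2$, $t_0=m^3/z^3$, $\theta=1$, and
\[
\Xi(\varsigma,\tau)=a^2+ar\,\frac{\Ai'(w)}{\Ai(w)}-\varsigma,\qquad\text{where }r=(2\tau)^{1/3}\text{ and }w=\frac{a^2-2\varsigma}{r^2}>-\alpha_1 .
\]
In case (iii), let $\omega=m$, $t_0=1$, $\kappa_0=\lim\kappa$, and
\[
\Xi(\varsigma,\tau)=\eps_0\log\bigl(G(\varsigma-\kappa_0,\tau)/\mu_0\bigr)-\varsigma,\qquad\text{where }\varsigma-\kappa_0<\lambda_1(\tau).
\]
In both cases, $\omega\to\infty$ and $t_0z/\omega\to\theta$. Put $\chi(\tau)=\inf_\varsigma\Xi(\varsigma,\tau)$ for $\tau>0$. The limit announced in the theorem is $\chi^*(\theta)=\sup_{\tau>0}\{-\theta\tau-\chi(\tau)\}$. We call the case \emph{saturated} if $a=0$ in (ii) or $\eps_0=0$ in (iii). The function $\chi$ is then $\chi_0(\tau)=-2^{-1/3}\alpha_1\tau^{2/3}$ or $\chi_0(\tau)=-\lambda_1(\tau)$, respectively. We first prove that $\chi$ is smooth and that, with $t=\tau t_0$,
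\begin{equation}\label{eq:laplace}
\omega^{-1}\log\E[e^{-td}]\to\chi(\tau).
\end{equation}

\paragraph{Nonsaturated case.}
Here $n\eps^2\asymp\omega$. Let $s=\varsigma\omega/m$. By \eqref{eq:XY},
\begin{equation}\label{eq:Xi}
\omega^{-1}\log\E\bigl[e^{s(S_N-m)-tT_N}\bigr]\to\Xi(\varsigma,\tau).
\end{equation}
In case (ii), this uses Lemma \ref{lem:airy} together with $\omega/m=t_0^{2/3}$, $\eps\sim at_0^{1/3}$, and $\kappa\sim\eps^2/2$. The function $\Xi$ is smooth, $\partial_\varsigma^2\Xi>0$, and $\Xi(\cdot,\tau)$ tends to $+\infty$ at both ends of its domain. It thus has a unique minimizer $\varsigma(\tau)$, and $\chi$ is smooth by the implicit function theorem.

Since $|s|\sqrt V=O(\sqrt\omega)$, \eqref{eq:up} and \eqref{eq:Xi} give the upper bound in \eqref{eq:laplace}. For the lower bound, take $\varsigma>\varsigma(\tau)$ in the domain. Under the law tilted by $e^{s(S_N-m)-tT_N}$, \eqref{eq:Xi} implies that $(S_N-m)/m$ converges in probability to $\partial_\varsigma\Xi(\varsigma,\tau)>0$. By \eqref{eq:down},
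\[
\liminf\omega^{-1}\log\E[e^{-td}]\ge\Xi(\varsigma,\tau)-\varsigma\,\partial_\varsigma\Xi(\varsigma,\tau).
\]
It remains to let $\varsigma$ decrease to $\varsigma(\tau)$.

\paragraph{Saturated case.}
We already know that $\chi_0$ is smooth. Removing items increases $\E[e^{-td}]$, and we can remove enough of them to replace $a$ (or $\eps_0$) by a small positive number. We bound the resulting limit by $\Xi(\varsigma,\tau)$, let this number tend to $0$ with $\varsigma$ fixed, and optimize in $\varsigma$. This gives the upper bound in \eqref{eq:laplace}.

Conversely, $d\le d_{m,m}$, and $d_{m,m}$ is the sum of $d_{m,m-1}$ and of an independent uniform variable on $\{0,\dots,m-1\}$. By \eqref{eq:pi} and $\pi_m(0)\le m^{-3/2}$, eventually,
\[
\E[e^{-td}]\ge e^{-1}\min\Bigl(1,\frac1{tm}\Bigr)\,m^{3/2}(1-e^{-t})\,e^{-m\lambda_1(t)}\ge e^{-m\lambda_1(t)} .
\]
As $m\lambda_1(t)/\omega\to-\chi_0(\tau)$, \eqref{eq:laplace} is proved. The last display holds for every $n$, so $\chi_0\le\chi\le0$ in all cases. Therefore the convex function $\chi$ satisfies $\chi(0+)=0$ and $\chi'(\infty)=0$.

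\paragraph{From the Laplace transform to the tail.}
Markov's inequality and \eqref{eq:laplace} give $\limsup\omega^{-1}\log\Prob(d\le z)\le-\chi^*(\theta)$. Suppose that $\theta>0$, and take $\tau$ such that $-\chi'(\tau)<\theta$. Under the law tilted by $e^{-td}$, the variable $t_0d/\omega$ converges in probability to $-\chi'(\tau)$. Hence
\[
\liminf\omega^{-1}\log\Prob(d\le z)\ge\chi(\tau)-\tau\chi'(\tau).
\]
Let $\tau$ decrease to the infimum $\tau_0$ of such values. If $\tau_0>0$, then $-\chi'(\tau_0)=\theta$. So, whether $\tau_0>0$ or $\tau_0=0$, the right-hand side tends to $\chi(\tau_0+)+\theta\tau_0\ge-\chi^*(\theta)$.

Suppose that $\theta=0$, so that we are in case (iii). Then
\[
\Prob(d\le z)\ge\prod_{j<n}(1-j/m)=\exp\bigl(-m(\mu_0+\eps_0\log\eps_0+o(1))\bigr).
\]
Since $\sum_j1/r_j=1$, one has $r_1\ge1$, and $\lambda_1(t)\to1$ as $t\to\infty$. As $\pi_l(t)$ decreases to $e^{-l}$, it follows that $G(s,t)\to1/(e^{1-s}-1)$ for $s<1$. In the formula of (iii), take $s=1+\log\mu_0$ (or $s$ close to $1$ if $\mu_0=1$) and let $t\to\infty$. This gives $\chi^*(0)\ge\mu_0+\eps_0\log\eps_0$, as required.

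\paragraph{Positivity.}
The bound $\chi\ge\chi_0$ shows that $\chi^*(\theta)$ is finite. In the saturated case it is positive, because $-\chi_0(\tau)\asymp\tau^{2/3}$ near $0$. Otherwise $\lim z/M_0<1$, and \eqref{eq:moments} gives $N\E[Y^2]=O(v)$. From \eqref{eq:up} and the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$, we get
\[
\Prob(d\le z)\le C\,\Prob(T_N\le z)\le C\exp\Bigl(-\frac{(M_0-z)^2}{2N\E[Y^2]}\Bigr).
\]
Since $M_0^2/v\asymp\omega$, this shows that $\chi^*(\theta)>0$.\qed

\end{document}
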